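\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\renewcommand{\L}{\Lambda}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ot}{\otimes}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Koszulity of the Ext algebra of a $(D,A)$-stacked algebra]
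{Koszulity of the Ext algebra of a $(D,A)$-stacked algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leader and Snashall proved that the Ext algebra of a $(D,A)$-stacked monomial algebra can be regraded as a Koszul algebra when $D\neq 2A$, and asked whether the monomial hypothesis is needed. We prove, for arbitrary relations, that the regraded Ext algebra is Koszul modulo an explicit ideal which lies in $\Ext^4$ and vanishes in the monomial case. The quotient cannot be avoided: for all $A>1$ and $D>A+1$ we construct a $(D,A)$-stacked algebra whose Ext algebra has no Koszul grading. We also show that the regraded Ext algebra is quadratic whenever $D>2A$, and that global dimension at least $6$ forces $A$ to divide $D$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study the Ext algebra of a $(D,A)$-stacked algebra whose relations need not be monomial. These algebras were introduced by Leader and Snashall in \cite{LS}. Their main theorem (\cite[Theorem 5.8]{LS}) says that, for a monomial algebra of this kind with $D\neq 2A$ if $A>1$, the Ext algebra becomes Koszul after a regrading. They asked whether this holds for all $(D,A)$-stacked algebras with $D>2$, $A>1$, $D\neq 2A$ and $D\neq A+1$. We extend their theorem to arbitrary relations by showing that the regraded Ext algebra is Koszul modulo an ideal $J$ contained in $\Ext^4$, where $J=0$ for monomial algebras. We also show that the answer to the question as posed is negative, for every such pair $(D,A)$ with $D>A$.

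Let $K$ be a field, let $\L=K\cQ/I$ be a finite-dimensional algebra graded by path length, and write $E(\L)=\bigoplus_{n\geq0}\Ext^n_\L(\L_0,\L_0)$. If $\L$ is Koszul then so is $E(\L)$ (\cite{BGS}). For the $D$-Koszul algebras of Berger (\cite{Be}), which are the stacked algebras with $A=1$, Green, Marcos, Mart\'inez-Villa and Zhang proved that the even part of $E(\L)$ is Koszul and that $E(\L)$ has a Koszul regrading (\cite[Theorems 6.1 and 7.1]{GMMZ}). Bian, Ye and Zhang (\cite{BYZ}) showed that the odd Ext module of a $D$-Koszul module is a Koszul module over the even part. For $A>1$, the proof in \cite{LS} uses overlaps of paths and Gr\"obner bases, and one non-monomial example is treated there by direct calculation. Further non-monomial stacked algebras arise by stretching $d$-Koszul algebras (\cite{L}, \cite{JS}), and Jawad, Snashall and Taillefer gave another description of $E(\L)$ in the monomial case (\cite[Appendix]{JST}). We know of no earlier work which decides the general case.

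The paper is arranged as follows. Section~\ref{sec:res} describes the minimal resolution of $\L_0$ and the Yoneda product inside $K\cQ$. Section~\ref{sec:pos} determines where relations can occur in a syzygy. In particular, Theorem~\ref{thm:div} shows that $A$ divides $D$ once the global dimension is at least $6$; for monomial algebras Green and Snashall obtained this from global dimension $4$ (\cite[Proposition 3.3]{GS}). In Section~\ref{sec:J} we recall the regrading $\hat E(\L)$ and define $J$. Our main result is Theorem~\ref{thm:main}, that $\hat E(\L)/J$ is Koszul. It needs no hypothesis on the relations, and it includes the case $D=A+1$ and, in global dimension at most $5$, the case $D=2A$. Corollary~\ref{cor:aligned} deduces that $\hat E(\L)$ itself is Koszul under one linear condition on paths of length $2D$, and Theorem~\ref{thm:quad} shows that $\hat E(\L)$ is always quadratic if $D>2A$. Section~\ref{sec:ex} contains the counterexamples (Theorem~\ref{thm:counter}) and shows that the bounds in Theorem~\ref{thm:div} are sharp. We finish with two questions.

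\bigskip

Paths are written from left to right, and an arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$. Modules are right modules unless we say otherwise. We write $T=K\cQ$, $S=\L_0$, $V$ for the span of the arrows and $\fm=VT$. Unadorned tensor products are over $S$. For sub-$S$-bimodules $X,X'\subseteq V^a$ and $Y,Y'\subseteq T$ we have $XY\cong X\ot Y$ and $XY\cap X'Y'=(X\cap X')(Y\cap Y')$, since $S$ is semisimple; we use this without comment. We put $X^*=\Hom_S(X,S)$, so that $(X\ot Y)^*\cong Y^*\ot X^*$. A graded algebra with degree zero part $S$ is Koszul if $\Tor_i(S,S)$ is concentrated in degree $i$ for all $i$. This condition is left-right symmetric, and it implies that the algebra is quadratic (\cite{BGS}).

\section{The minimal projective resolution}\label{sec:res}

In this section we realise the generators of the minimal resolution of $S$ as subspaces of $T$, following the method of Green, Solberg and Zacharia (\cite{GSZ}).

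\begin{defin}\cite[Definition 1.1]{LS}
Let $D\geq2$ and $A\geq1$. Put $\delta(0)=0$, $\delta(1)=1$, and $\delta(2j)=jD$, $\delta(2j+1)=jD+A$ for $j\geq1$. The algebra $\L$ is $(D,A)$-stacked if, for all $n$, the $n$th term $P^n$ of the minimal graded projective resolution of $S$ is zero or is generated in degree $\delta(n)$.
\end{defin}

This is a condition on $\Tor^\L(S,S)$, so it passes to the opposite algebra. The case $A=1$ is settled by \cite{GMMZ}. If $2<D\leq A$ then $\delta(4)\leq\delta(3)$, so $\gldim\L\leq3$. All products of classes of positive degree in $E(\L)$ then vanish for degree reasons, and placing these classes in degree $1$ gives a Koszul algebra. Accordingly, \emph{until the end of Section~\ref{sec:koszul}, $\L$ is a $(D,A)$-stacked algebra with $1<A<D$.} Note that $0<\delta(n+1)-\delta(n)<D$ for all $n$.

Let $R=I\cap V^D$, so that $I=TRT$. Define $W_n\subseteq V^{\delta(n)}$ by $W_0=S$, $W_1=V$, $W_2=R$, $W_3=RV^A\cap\fm I$ and
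$$W_{n+1}=W_nV^{\delta(n+1)-\delta(n)}\cap W_{n-1}R\qquad\mbox{for }n\geq3.$$

\begin{prop}\label{prop:res}
The modules $P^n=W_n\ot\L=W_nT/W_nI$, with the maps $d$ induced by the inclusions $W_n\subseteq W_{n-1}T$, form a minimal projective resolution of $S$. Moreover,
\begin{equation}\label{eq:exact}
W_nT\cap W_{n-1}I=W_{n+1}T+W_nI\qquad\mbox{for }n\geq1.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $P^0,\dots,P^n$ begin a minimal resolution; this holds for $n=1$. The kernel of $P^n\to P^{n-1}$ is $(W_nT\cap W_{n-1}I)/W_nI$, and it is generated in degree $\delta(n+1)$. In that degree $W_nI$ vanishes and $W_nT\cap W_{n-1}I$ equals $W_{n+1}$. So $W_{n+1}\ot\L$ is the projective cover of the kernel, and \eqref{eq:exact} holds.
\end{proof}

The term $W_nI$ in \eqref{eq:exact} may be omitted in degrees less than $\delta(n)+D$. We write $E^n=\Ext^n_\L(S,S)=W_n^*$.

\begin{prop}\label{prop:prod}
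Let $a,b\geq1$.
\begin{enumerate}[(i)]
\item If $a,b\geq2$ are not both odd, then $W_{a+b}\subseteq W_aW_b$, and the Yoneda product $E^b\ot E^a\to E^{a+b}$ is dual to this inclusion.
\item In all other cases $E^bE^a=0$, except possibly when $D=2A$ and $a,b\geq3$ are odd, or when $D=A+1$ and $\{a,b\}=\{1,c\}$ with $c\geq3$ odd.
\end{enumerate}
\end{prop}

\begin{proof}
The product respects the length grading, so it vanishes unless $\delta(a)+\delta(b)=\delta(a+b)$. This gives (ii).

For (i), fix $a\geq2$. We claim that $W_{a+j}\subseteq W_aW_jT$ for all $j\geq 0$. This is clear for $j=0,1$. For $j\geq1$, induction and \eqref{eq:exact} give
$$W_{a+j+1}\subseteq W_a(W_jT\cap W_{j-1}I)=W_a(W_{j+1}T+W_jI).$$
Now $\delta(a+j+1)-\delta(a)$ is either $\delta(j+1)$ or $\delta(j)+D-A$, so it is less than $\delta(j)+D$. Thus $W_jI$ may be omitted, and the claim follows. For $f\in E^a$, the map $f\ot1\colon W_aT\to T$ therefore induces a chain map $P^{a+j}\to P^j$ which lifts $f$. When $\delta(a+b)=\delta(a)+\delta(b)$ we obtain $W_{a+b}\subseteq W_aW_b$ and $gf=g\circ(f\ot1)$ for $g\in E^b$.
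\end{proof}

\section{Positions of relations}\label{sec:pos}

For $p\geq0$ let $U_p=V^pRT$. We think of an element of $U_p$ as having a relation at position $p$; note that $V^pI=\sum_{q\geq p}U_q$. In a monomial algebra, an element of $W_3$ has relations at positions $0$ and $A$. In general it has a relation at position $0$, but is only a sum of elements with relations at the positions $1,\dots,A$. We show in this section that this ambiguity disappears from $W_5$ onwards.

\begin{prop}\label{prop:low}
\begin{enumerate}[(i)]
\item If $0<q-p<A$ then $U_p\cap U_q=0$.
\item $W_4=RR\cap\fm I\fm$, and $W_4\subseteq V^{D-A}I\fm$.
\item $W_5=V^{2D+A}\cap U_0\cap U_A\cap U_D\cap U_{D+A}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:exact}, $RT\cap\fm I$ agrees with $W_3T$ in degrees less than $2D$. In particular it vanishes in degrees less than $D+A$. This gives (i), since $U_p\cap U_q=V^p(RV^{q-p}\cap V^{q-p}R)T$. It also gives
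$$RV^D\cap\fm I\fm=(RV^{D-1}\cap\fm I)V=W_3V^{D-A},$$
and intersecting with $RR$ proves the equality in (ii). The same calculation for the opposite algebra shows that $V^DR\cap\fm I\fm=V^{D-A}(V^AR\cap I\fm)$, which completes (ii).

The right hand side of (iii) is contained in $W_3R$ and, by (ii), in $W_4V^A$. So it is contained in $W_5$. Conversely, let $\xi\in W_5=W_4V^A\cap W_3R$. Then $\xi\in U_0\cap U_D\cap U_{D+A}$, and we may write
$$\xi=\xi_i+\dots+\xi_A\qquad\mbox{with }\xi_p\in V^pRV^{A-p}R$$
for some $1\leq i\leq A$. Suppose that $i<A$. Since $\xi\in U_D$, we have $\xi_i\in U_{i+1}+\dots+U_D$, and therefore
$$\xi_i\in V^i(RV^{D-i}\cap\fm I)V^A\subseteq V^iW_3T.$$
Also $\xi_i\in V^iRI$. We apply \eqref{eq:exact} with $n=3$ in degree $2D+A-i<\delta(3)+D$, and find that $\xi_i\in V^iW_4T\subseteq U_{D+i}$. But $\xi_i\in U_{D+A}$, so $\xi_i=0$ by (i). Hence we may take $i=A$, and $\xi\in U_A$.
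\end{proof}

Since $W_4\subseteq W_3T$, equation \eqref{eq:exact} with $n=4$ shows that
\begin{equation}\label{eq:key}
W_4T\cap V^{D+A}I\subseteq W_5T\qquad\mbox{in degrees less than }3D.
\end{equation}

The next spaces are modelled on those in the Koszul complex of \cite{Be}.

\begin{defin}
Put $\varepsilon(1)=A$ and $\varepsilon(n)=\delta(n)$ for $n\neq1$. Let $Z_n$ be the set of elements of $V^{\varepsilon(n)}$ which lie in $U_p$ for every $p$ with $0\leq p\leq\varepsilon(n)-D$ and $p\equiv0$ or $A \pmod D$.
\end{defin}

Thus
$$Z_0=S,\quad Z_1=V^A,\quad Z_2=R,\quad Z_3=RV^A\cap V^AR,\quad Z_4=RR\cap V^ARV^{D-A}.$$
For all $n,j\geq0$, the definition gives
\begin{equation}\label{eq:Z}
Z_{n+1}\subseteq Z_nT,\qquad Z_{n+2}\subseteq Z_nR,\qquad Z_{2j+n}\subseteq Z_{2j}Z_n.
\end{equation}

\begin{cor}\label{cor:Z}
We have $Z_n\subseteq W_n$ for $n\geq2$, with equality for $n\geq5$.
\end{cor}

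\begin{proof}
For $n\leq5$ this follows from the definitions and Proposition~\ref{prop:low}. For $n\geq5$, the spaces $W_{n+1}$ and $Z_{n+1}$ are obtained from $W_nT$ and $Z_nT$ by intersecting with $V^{\delta(n-1)}R$.
\end{proof}

\begin{thm}\label{thm:div}
\begin{enumerate}[(i)]
\item If $\gldim\L\geq5$ then $D\geq2A$.
\item If $\gldim\L\geq6$ then $A$ divides $D$ and, for all $n\geq6$,
$$W_n=\bigcap_{0\leq jA\leq\delta(n)-D}V^{jA}RV^{\delta(n)-D-jA}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:low}(i), since $W_5\subseteq U_A\cap U_D$.

For (ii), we first show that $W_6\subseteq U_{jA}\cap U_{D+jA}$ whenever $0\leq jA\leq D$. This holds for $j=0,1$ as $W_6=Z_6$. Suppose that it holds for some $j\geq1$ with $(j+1)A\leq D$. Since $W_6\subseteq U_D$ and $jA<D<D+jA$, Proposition~\ref{prop:low}(ii) gives $W_6\subseteq V^{jA}W_4T$. Also $W_6\subseteq U_{2D}\subseteq V^{jA}V^{D+A}I$. By \eqref{eq:key} and Proposition~\ref{prop:low}(iii),
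$$W_6\subseteq V^{jA}W_5T\subseteq U_{(j+1)A}\cap U_{D+(j+1)A},$$
which is the inductive step. For $j=\lfloor D/A\rfloor$ we now have $0\neq W_6\subseteq U_{jA}\cap U_D$, so $jA=D$ by Proposition~\ref{prop:low}(i).

Let $n\geq6$. By \eqref{eq:Z} and Corollary~\ref{cor:Z}, $W_n\subseteq R^aW_6T$ whenever $2a+6\leq n$. So $W_n\subseteq U_{jA}$ for all $jA\leq(\lfloor n/2\rfloor-1)D$. If $n$ is odd there is one further position, $\delta(n)-D$, and this is among those defining $Z_n$. Conversely, the displayed intersection is contained in $Z_n=W_n$.
\end{proof}

\section{The regrading and the ideal $J$}\label{sec:J}

We use the regrading of \cite[Definition 3.1]{LS}. Let $\hat E(\L)$ denote $E(\L)$ with
$$\hat E(\L)_0=E^0,\qquad \hat E(\L)_1=E^1\oplus E^2\oplus E^3,\qquad \hat E(\L)_n=E^{2n}\oplus E^{2n+1}\ \mbox{ for }n\geq2.$$
It is defined there for $D\neq 2A$ and $D\neq A+1$, but these conditions can be relaxed.

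\begin{prop}\label{prop:grading}
Suppose that $D\neq2A$ or $\gldim\L\leq5$. Then $\hat E(\L)$ is a graded algebra, generated in degrees $0$ and $1$.
\end{prop}

\begin{proof}
The products in Proposition~\ref{prop:prod}(i) respect the regrading and are surjective. Of the two exceptions in Proposition~\ref{prop:prod}(ii), the first lands in $E^{\geq6}$, which is zero by hypothesis. In the second we have $D=A+1<2A$, so $\gldim\L\leq4$ by Theorem~\ref{thm:div}. The only products which then arise are $E^1E^3$ and $E^3E^1$, and these lie in $E^4\subseteq \hat E(\L)_2$.
\end{proof}

In the remaining case, where $D=2A$ and $\gldim\L\geq6$, there is no Koszul regrading by \cite[Proposition 3.3]{LS}.

\begin{defin}
Let $J=\{f\in E^4: f(Z_4)=0\}$. We say that $\L$ is \emph{aligned} if $J=0$, or equivalently if
$$RR\cap\fm I\fm\subseteq V^ARV^{D-A}.$$
\end{defin}

\begin{prop}\label{prop:ideal}
We have $E^bJ=0=JE^b$ for all $b\geq1$. Hence $J$ is an ideal of $E(\L)$.
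\end{prop}

\begin{proof}
The case $b=1$ is part of Proposition~\ref{prop:prod}(ii). Let $b\geq2$ with $W_{b+4}\neq0$. By Theorem~\ref{thm:div}, $A$ divides $\delta(b)$ and $W_{b+4}\subseteq U_A\cap U_{\delta(b)+A}$. Thus $W_{b+4}\subseteq Z_4W_b\cap W_bZ_4$, and Proposition~\ref{prop:prod}(i) applies.
\end{proof}

\begin{prop}\label{prop:aligned}
Each of the following conditions implies that $\L$ is aligned:
\begin{enumerate}[(i)]
\item $W_3\subseteq V^AR$;
\item $\L$ is monomial;
\item there is a map $\sigma\colon\cQ_0\to\mathbb Z/A\mathbb Z$ which increases by $1$ along every arrow and vanishes at the start of every relation.
\end{enumerate}
\end{prop}

\begin{proof}
Under (i) we have $W_4\subseteq W_3T\subseteq U_A$, as required. We show that (ii) and (iii) imply (i). Under (ii), $W_3$ is spanned by paths. Each lies in $U_0\cap U_p$ for some $1\leq p\leq A$, and $p=A$ by Proposition~\ref{prop:low}(i). Under (iii), let $e$ be the sum of the vertices at which $\sigma$ vanishes. Then $W_3=eW_3$, whereas $eV^pR=0$ for $0<p<A$.
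\end{proof}

Condition (iii) holds for the stretched algebras of \cite{JS} and for both of the non-monomial algebras in \cite[Examples 1.2 and 6.1]{LS}.

\section{Koszulity of the Ext algebra}\label{sec:koszul}

In this section we prove the main theorem. As in the proof of \cite[Theorem 6.1]{GMMZ}, we control the successive syzygies of $S$ over the even Ext algebra by means of resolutions over $\L$. Our argument differs in using complexes which are only required to be exact in degrees at least $2$.

Let $\cK_n=Z_n\ot\L$, with $d\colon\cK_{n+1}\to\cK_n$ induced by $Z_{n+1}\subseteq Z_nT$. This is a complex since $Z_{n+2}\subseteq Z_nR$. In degrees $n\geq2$ it is a subcomplex of $(P^n,d)$, and $\cK_n=P^n$ for $n\geq5$ by Corollary~\ref{cor:Z}. Hence
\begin{equation}\label{eq:K}
H_n(\cK)=0\qquad\mbox{for }n\geq4.
\end{equation}

Let $B=\bigoplus_{k\geq0}B_k$ be the quotient of the tensor algebra $T_S(R)$ by the ideal generated by $Z_4\subseteq R\ot R$, and put $B_{-1}=0$. The inclusion $Z_{n+2}\subseteq RZ_n$ and the multiplication of $B$ give maps
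$$\partial\colon B_k\ot Z_{n+2}\to B_{k+1}\ot Z_n,$$
and $\partial^2=0$ since $Z_{n+4}\subseteq Z_4Z_n$.

\begin{prop}\label{prop:exact}
For all $k,n\geq0$, the sequence
$$B_{k-1}\ot Z_{n+4}\xrightarrow{\ \partial\ }B_k\ot Z_{n+2}\xrightarrow{\ \partial\ }B_{k+1}\ot Z_n$$
is exact.
\end{prop}

\begin{proof}
For $k\geq1$, let $C^k_n$ be the cokernel of $\partial\colon B_{k-2}\ot Z_{n+4}\to B_{k-1}\ot Z_{n+2}$, and let $\iota\colon C^k_n\to B_k\ot Z_n$ be the map induced by $\partial$. We must show that $\iota$ is always injective.

The maps $\partial\ot1$ commute with the differential $d$ of $\cK$, as both are induced by inclusions in $T$. So the modules $\cC^k_n=C^k_n\ot\L$, for $n\geq0$, form a complex $\cC^k$, and $\iota\colon\cC^k\to B_k\ot\cK$ is a chain map. We grade $\cC^k$ by placing $C^k_n$ in degree $\varepsilon(n)$, so that $d$ is homogeneous. We prove the following two statements by induction on $k$:
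\begin{enumerate}
\item[(a)] $H_n(\cC^k)=0$ for $n\geq2$;
\item[(b)] $\iota\colon C^k_n\to B_k\ot Z_n$ is injective for $n\geq0$.
\end{enumerate}
For $k=1$ we have $C^1_n=Z_{n+2}$. Then (a) is \eqref{eq:K}, and (b) is clear.

Assume (a) and (b) for $k$. The exact sequences
$$0\to\cC^k_{n+2}\xrightarrow{\ \iota\ }B_k\ot\cK_{n+2}\to\cC^{k+1}_n\to0\qquad(n\geq0)$$
are compatible with $d$. For $n\geq2$ they give an exact sequence
$$B_k\ot H_{n+2}(\cK)\to H_n(\cC^{k+1})\to H_{n+1}(\cC^k),$$
whose outer terms vanish. This proves (a) for $k+1$.

We prove (b) for $k+1$ by induction on $n$. For $n=0$ it is the definition of $B_{k+1}$. Let $n=1$, and let $\eta\in B_k\ot Z_3$ satisfy $\partial\eta=0$. Since $A<D$ we have $\L_A=V^A$, so the restriction of $d$ to $B_k\ot Z_3$ is the inclusion into $B_k\ot R\ot V^A$. The kernel of $B_k\ot R\to B_{k+1}$ is $\iota C^k_2$. Therefore $d\eta=\iota\xi$ for some $\xi\in C^k_2\ot\L_A$. Now $\iota d\xi=d^2\eta=0$, so $d\xi=0$ by (b) for $k$. By (a) for $k$ we have $\xi=d\zeta$ with $\zeta$ of degree $D+A$, that is, with $\zeta\in C^k_3$. Then $d(\eta-\iota\zeta)=0$, and hence $\eta=\iota\zeta$. So $\eta$ is zero in $C^{k+1}_1$, as required.

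Finally, let $n\geq2$ and let $\eta\in C^{k+1}_n$ satisfy $\iota\eta=0$. Then $\iota d\eta=0$, so $d\eta=0$ by the case $n-1$. By (a) for $k+1$, the element $\eta$ is a boundary. But $\cC^{k+1}_{n+1}$ vanishes in degree $\varepsilon(n)$, so $\eta=0$.
\end{proof}

The step $n=1$ uses $d^2=0$ on $\cK_3$, that is, the inclusion $Z_3\subseteq V^AR$. This is why we work with the spaces $Z_n$ in place of the $W_n$.

Let $G=\bigoplus_{j\geq0}Z_{2j}^*$ and $O=\bigoplus_{j\geq1}Z_{2j+1}^*$, with the $j$th summands in degree $j$. By Corollary~\ref{cor:Z}, $G$ is the algebra $(\bigoplus_j E^{2j})/J$. By \eqref{eq:Z} and Proposition~\ref{prop:prod}(i), $O$ is a quotient of the right $G$-module $\bigoplus_{j\geq1}E^{2j+1}$. The next result holds for all $1<A<D$, including $D=2A$.

\begin{thm}\label{thm:even}
The algebra $G$ is Koszul, and $\Tor^G_k(O,S)$ is concentrated in degree $k+1$ for all $k$.
\end{thm}

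\begin{proof}
By Proposition~\ref{prop:prod}(i), the dual of $\partial$ is the composite
$$Z_n^*\ot B_{k+1}^*\subseteq Z_n^*\ot R^*\ot B_k^*\to Z_{n+2}^*\ot B_k^*$$
given by right multiplication by $R^*=G_1$, for all $n\neq1$. For $n=0$ the map $\partial$ is onto. Dualising Proposition~\ref{prop:exact} for even $n$ therefore gives a linear projective resolution
$$\cdots\to G\ot B_2^*\to G\ot B_1^*\to G\to S\to0$$
of left $G$-modules, so $G$ is Koszul. Applying $O\ot_G-$ gives the complex with terms $Z_n^*\ot B_k^*$ for odd $n\geq3$. By Proposition~\ref{prop:exact}, its homology is confined to the terms with $n=3$, and $Z_3^*\ot B_k^*$ has degree $k+1$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $\L$ be any $(D,A)$-stacked algebra with $1<A<D$, and suppose that $D\neq2A$ or $\gldim\L\leq5$. Then $\hat E(\L)/J$ is a Koszul algebra.
\end{thm}

\begin{proof}
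Write $\bar E=\hat E(\L)/J=G\oplus N$, where $N=\bigoplus_{n\ \mathrm{odd}}E^n$. We claim that $N^2=0$ in $\bar E$. By the proof of Proposition~\ref{prop:grading}, a product of two odd classes is zero unless $D=A+1$, in which case it lies in $E^4$. But then $Z_4\subseteq U_A\cap U_D=0$, so $J=E^4$. Thus $N$ is an ideal of square zero and $\bar E/N=G$.

The kernel of the map of right $G$-modules $N\to O$ is concentrated in degree $1$, so it is semisimple. Hence Theorem~\ref{thm:even} shows that $\Tor_k^G(N,S)$ is concentrated in degree $k+1$.

The rest is a standard change of rings argument (compare \cite[Chapter 2, \S5]{PP}). Call a graded $\bar E$-module $M$ \emph{$k$-linear} if $\Tor^{\bar E}_i(M,S)$ is concentrated in degree $i$ for all $i\leq k$. Suppose that $G$ is $k$-linear, and let $M$ be a $G$-module with a linear projective $G$-resolution $(F_q)$. Then $\Tor^{\bar E}_i(M,S)$ is filtered by subquotients of the groups $\Tor^{\bar E}_{i-q}(F_q,S)$, so $M$ is $k$-linear too. We apply this to $N$, shifted so as to be generated in degree $0$. It follows that $\Tor^{\bar E}_{k+1}(G,S)\cong\Tor_k^{\bar E}(N,S)$ is concentrated in degree $k+1$. As $G$ is $0$-linear, it is $k$-linear for all $k$. Taking $M=S$ now shows that $\bar E$ is Koszul.
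\end{proof}

\begin{cor}\label{cor:aligned}
In the situation of Theorem~\ref{thm:main}, if $\L$ is aligned then $\hat E(\L)$ is a Koszul algebra.
\end{cor}

By Proposition~\ref{prop:aligned}, this contains the theorem of \cite{LS} for monomial algebras with $1<A<D$, as well as \cite[Example 5.9 and Theorem 6.4]{LS}. The quadratic presentation found in \cite[Proposition 5.5]{LS} has a counterpart which does not need $\L$ to be aligned.

\begin{thm}\label{thm:quad}
Let $\L$ be any $(D,A)$-stacked algebra with $A>1$ and $D>2A$. Then $\hat E(\L)$ is a quadratic algebra.
\end{thm}

\begin{proof}
Let $\tilde E$ be the algebra defined by the generators and the quadratic relations of $\hat E(\L)$. The surjection $\tilde E\to\hat E(\L)$ is bijective in degrees at most $2$, so we may regard $J$ as a subspace of $\tilde E_2$. By Theorem~\ref{thm:main}, $\tilde E/(J)\cong\hat E(\L)/J$. It suffices to prove that $\dim\tilde E_3\leq\dim\hat E(\L)_3$. Indeed, $J$ is then annihilated by $\tilde E_1$ on both sides by Proposition~\ref{prop:ideal}, so that $(J)=J$.

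By Proposition~\ref{prop:prod}, in $\tilde E$ we have $E^1\tilde E_1=\tilde E_1E^1=E^3E^3=0$ and $E^2E^3=E^3E^2$. Hence $\tilde E_3=E^2E^2E^2+E^2E^3E^2$. Using the quadratic relations in the first two and in the last two factors, we see that these summands are quotients of $(W_4R\cap RW_4)^*$ and $(W_5R\cap RW_5)^*$ respectively.

By Corollary~\ref{cor:Z}, $W_5R\cap RW_5=Z_7=W_7$. By Proposition~\ref{prop:low}(ii), $RW_4\subseteq V^{2D-A}I\fm\subseteq V^{D+A}I\fm$. Thus \eqref{eq:key} gives
$$W_4R\cap RW_4\subseteq(W_4V^{D-1}\cap V^{D+A}I)V\subseteq W_5T,$$
so $W_4R\cap RW_4\subseteq W_6$. Therefore $\dim\tilde E_3\leq\dim E^6+\dim E^7$.
\end{proof}

\section{Stacked algebras whose Ext algebra is not Koszul}\label{sec:ex}

In this section we show that $J$ cannot be removed from Theorem~\ref{thm:main}. We first construct an algebra whose higher Ext groups lie in the required degrees but in which some relations are too long, and then shorten these relations.

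All quivers in this section are acyclic, and $S_v$ denotes the simple module at $v$. A \emph{height function} is a map from the vertices to $\mathbb Z$ which strictly increases along arrows. The \emph{weight} of an arrow or relation from $v$ to $v'$, and of $\Ext^n(S_v,S_{v'})$, is the height of $v'$ minus that of $v$. If all arrows have weight $1$ then weight is the length grading.

Part (a) of the next lemma is the stretching of \cite{L} and \cite{JS} applied to a single arrow, and the functor in the proof is the one used in \cite{JS}.

\begin{lem}\label{lem:surgery}
Let $\Gamma$ be given by an acyclic quiver and a minimal set $\cR$ of uniform relations in $\fm^2$. Form $\tilde\Gamma$ by adding a vertex $z$ in one of the following ways.
\begin{enumerate}[(a)]
\item Replace an arrow starting at $v_0$ by a path $uu_1$ through $z$, both in the quiver and in the relations.
\item Take a relation $f=\sum_jf_jx_j\in\cR$ from $v_0$ to $v_1$, where the $x_j$ are distinct arrows and $0\neq f_j\in\fm^2$. Assume that, for some $j$, no element of $\cR$ starts at $s(x_j)$. Add arrows $u\colon v_0\to z$ and $u_j\colon z\to s(x_j)$, and replace $f$ by the relations $f_j-uu_j$ and $\sum_ju_jx_j$.
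\end{enumerate}
Then the new set of relations is minimal. For $n\geq3$, the group $\Ext^n_{\tilde\Gamma}(S_v,S_{v'})$ is zero if $z\in\{v,v'\}$, and is isomorphic to $\Ext^n_\Gamma(S_v,S_{v'})$ otherwise.
\end{lem}

\begin{proof}
Let $e=1-e_z$. Substituting the old arrow for $uu_1$ in case (a), or $f_j$ for $uu_j$ in case (b), gives an isomorphism $e\tilde\Gamma e\cong\Gamma$. The same substitution shows that none of the old relations has become redundant. Nor is a new relation in (b) redundant, since it involves a path of length two which occurs in no other relation.

The only arrow ending at $z$ is $u$, and no relation ends at $z$. So $e\tilde\Gamma e_z\cong\Gamma e_{v_0}$, and $e\tilde\Gamma$ is a projective left $\Gamma$-module. The functor $\Phi=-\ot_\Gamma e\tilde\Gamma$ is therefore exact. It sends $e_v\Gamma$ to $e_v\tilde\Gamma$ and preserves minimal projective resolutions. Thus $\Ext^n_{\tilde\Gamma}(\Phi S_v,S_{v'})$ is $\Ext^n_\Gamma(S_v,S_{v'})$ for $v'\neq z$, and is zero for $v'=z$. We have $\Phi S_v=S_v$ for $v\neq v_0$, and there is an exact sequence
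$$0\to S_z\to\Phi S_{v_0}\to S_{v_0}\to0.$$
In case (a), $S_z$ has projective dimension $1$, and the result follows from the long exact sequence.

In case (b), $S_z$ has the minimal resolution
$$0\to e_{v_1}\tilde\Gamma\to\textstyle\bigoplus_je_{s(x_j)}\tilde\Gamma\to e_z\tilde\Gamma\to S_z\to0.$$
The first map is injective because left multiplication by $x_j$ is injective on $e_{v_1}\tilde\Gamma$ when no relation starts at $s(x_j)$. The long exact sequence now gives the result, provided that the second map in
$$\Ext^2_{\tilde\Gamma}(S_{v_0},S_{v_1})\to\Ext^2_{\tilde\Gamma}(\Phi S_{v_0},S_{v_1})\to\Ext^2_{\tilde\Gamma}(S_z,S_{v_1})\cong K$$
is onto. The first two terms count the relations from $v_0$ to $v_1$ in $\tilde\Gamma$ and in $\Gamma$ respectively. The first is smaller by one, so the second map is non-zero.
\end{proof}

We write (b$'$) for operation (b) applied to the opposite algebra. It requires that $f$ has a first arrow whose target is not the end of any relation. Suppose in (b) that the $x_j$ all have weight $\omega<D$ and that $f$ has weight $D+\omega$. If we place $z$ at height $\omega$ above $v_0$, then all the new relations have weight $D$. The same applies to (b$'$). By repeated use of (a), we can then arrange that all arrows have weight $1$.

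We also need resolutions over a \emph{line}, by which we mean a linearly oriented quiver of type $\mathbb A$ with integer vertices and a minimal set of monomial relations (see \cite{GHZ}). Let $P_n$ be the projective module at $n$. Let $\nu(n)$ be the end of the first relation starting at or after $n$, with $\nu(n)=\infty$ and $P_\infty=0$ if there is none. For $n\leq n'\leq\nu(n)$, and with the maps given by paths,
\begin{equation}\label{eq:line}
P_{\nu(n)}\to P_{n'}\to P_n\ \mbox{ is exact, and the first map is zero if }\nu(n')=\nu(n).
\end{equation}
So the minimal resolution of the simple module at $n_0$ has terms $P_{n_0},P_{n_1},\dots$, where $n_1$ is the vertex after $n_0$, and $n_{i+1}$ is the end of the first relation starting in $[n_{i-1},n_i)$. It stops when there is no such relation.

\begin{example}\label{ex:five}
Let $D=jA+r$ with $j\geq2$ and $0<r<A$. Take the line whose vertices are the integers in $[0,2D+A]$, except for those strictly between $D+A+r$ and $D+2A$, with the identity as height function. Impose the relations spanning
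$$[0,D],\quad[A,D+A],\quad[A+r,D+2A],\quad[iA+r,\,iA+r+D]\ \mbox{ for }2\leq i\leq j+1.$$
Each consecutive pair of relations contributes to $\Ext^3$ in weight $D+A$. The only other contributions in degrees at least $3$ are to $\Ext^4$ in weight $2D$, from the vertices $0$ and $A$, and to $\Ext^5$ in weight $2D+A$, from the vertex $0$. The third relation has weight $D+(A-r)$. Its last arrow has weight $A-r$ and starts at $D+A+r$, where no relation starts. Applying (b) and then (a) gives a $(D,A)$-stacked algebra of global dimension $5$, although $A$ does not divide $D$.
\end{example}

We now come to the main construction. Fix $\ell\geq3$ and put $m=\ell-3$. Let $\Pi$ be the set of integers $p\not\equiv-1\pmod\ell$. For $p\in\Pi$, let $p^+$ be the next element of $\Pi$, and put
$$\bar p=\begin{cases}p+\ell&\mbox{if $\ell$ divides $p$,}\\ p+\ell+1&\mbox{otherwise.}\end{cases}$$
Then $\overline{p^+}=p+\ell+2$ for all $p\in\Pi$.

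\begin{defin}\label{def:Gamma}
For $0\leq k\leq m$, let $L_k$ be the line with vertices $(k,n)$, where
$$(k-1)\ell+k+1\leq n\leq(k+1)\ell+k+2,$$
except that $L_0$ has the additional first vertex $(0,-\ell)$ and $L_m$ has the additional last vertex $(m,(m+2)\ell)$. For $1\leq k\leq m$, add \emph{cross arrows}
$$(k-1,n)\to(k,n+1)\qquad\mbox{for }(k-1)\ell+k\leq n\leq k\ell+k+1.$$
Let $\Gamma$ be the algebra of this quiver with the following relations:
\begin{enumerate}
\item[$\bullet$] the path from $(k,p)$ to $(k,\bar p)$, whenever $p\in\Pi$ and both vertices exist;
\item[$\bullet$] the sum of all paths from $(k-1,p)$ to $(k,\bar p)$, for $1\leq k\leq m$ and $p\in\Pi$ with $(k-1)\ell\leq p\leq k\ell$.
\end{enumerate}
A relation is \emph{short} if $\ell$ divides $p$, and \emph{long} otherwise.
\end{defin}

\begin{prop}\label{prop:Gamma}
The given relations of $\Gamma$ are minimal, and $\gldim\Gamma=4$. If $\Ext^3_\Gamma(S_{(k,p)},S_{(k',n)})\neq0$ then $p\in\Pi$ and $n=p+\ell+2$. If $\Ext^4_\Gamma(S_{(k,p)},S_{(k',n)})\neq0$ then $n=p+2\ell$. The total dimension of $\Ext^4$ between simple modules is $m+2$.
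\end{prop}

\begin{proof}
Let $\Gamma_k$ be the algebra of the line $L_k$, and let $\Gamma^0=\prod_k\Gamma_k$. Every relation is homogeneous of degree $0$ or $1$ in the cross arrows. So $\Gamma$ is the tensor algebra $T_{\Gamma^0}(X)$, where $X=\bigoplus_{k=1}^m X_k$ and $X_k$ is the $\Gamma_{k-1}$-$\Gamma_k$-bimodule spanned by the paths from $L_{k-1}$ to $L_k$.

\textbf{Step 1: the lines.}
The relations of $L_k$ start at the $p\in\Pi$ with $(k-1)\ell+k+1\leq p\leq k\ell+k+1$, at $-\ell$ if $k=0$, and at $(m+1)\ell$ if $k=m$. These are consecutive elements of $\Pi$, so every contribution to $\Ext^3_{\Gamma_k}$ goes from some $p\in\Pi$ to $p+\ell+2$. It is followed by a contribution to $\Ext^4$ when a relation starts in $[\bar p,p+\ell+2)$. We have $\bar p\geq k\ell+k+2$ unless $(k,p)=(0,-\ell)$. So this happens exactly for $(k,p)=(0,-\ell)$ and $(k,p)=(m,m\ell)$. In both cases the contribution ends at $p+2\ell$, and no relation starts in $[p+\ell+2,p+2\ell)$. Thus $\Ext^5_{\Gamma_k}=0$.

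\textbf{Step 2: a complex of bimodules.}
Fix $k$ with $1\leq k\leq m$, and subtract $(k-1)\ell$ from the second coordinates; we call the results \emph{$k$-coordinates}. In these coordinates:
\begin{enumerate}
\item[$\bullet$] $L_{k-1}$ runs from $k-\ell$ to $\ell+k+1$, and its relations start at the points of $\Pi\cap[k-\ell,k]$ (with the extra vertex and relation at $-\ell$ if $k=1$);
\item[$\bullet$] $L_k$ begins at $k+1$, and its relations start at the points of $\Pi\cap[k+1,\ell+k+1]$ (and at $2\ell$ if $k=m$);
\item[$\bullet$] the cross arrows $c_n$ start at $n\in[k,\ell+k+1]$, and the relations from $L_{k-1}$ to $L_k$ start at the points of $\Pi_0=\{0,1,\dots,\ell-2,\ell\}$.
\end{enumerate}
Let $\cX_k$ be the following complex of projective $\Gamma_{k-1}$-$\Gamma_k$-bimodules. Its generators are the $c_n$ in degree $0$; elements $g_p$ from $p$ to $\bar p$, for $p\in\Pi_0$, in degree $1$; elements $h_p$ from $p$ to $p+\ell+2$, for $0\leq p\leq\ell-2$, in degree $2$; and one element $w$ from $0$ to $2\ell$ in degree $3$. Writing $x$ for whichever path along a line has the appropriate ends, we set
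$$dg_p=\sum_{p\leq n<\bar p}xc_nx,\qquad dh_p=g_px-xg_{p^+},\qquad dw=\sum_{p=0}^{\ell-2}xh_px,$$
where the first sum is over those $c_n$ which exist.

In $d^2h_p$, a term with $n<p^+$ contains the relation of $L_k$ starting at $p^+$, and a term with $n\geq\bar p$ contains the relation of $L_{k-1}$ starting at $p$. The remaining terms cancel. Also $d^2w=g_0x-xg_\ell=0$, since $[\ell,2\ell]$ is a relation of $L_k$ and $[0,\ell]$ is a relation of $L_{k-1}$. So $\cX_k$ is a complex, and $H_0(\cX_k)=X_k$.

\textbf{Step 3: exactness.}
Write $[a,b)$ for the uniserial module over a line with top at $a$ and composition factors at $a,\dots,b-1$. Call a $\Gamma_{k-1}$-module \emph{good} if it is a direct sum of modules $[a,b)$ of the following types, in $k$-coordinates:
$$\begin{array}{ll}
(0)\ \ b\leq0; & (1)\ \ a\leq0\mbox{ and }k<b\leq\ell;\\
(2)\ \ k<a<b\leq\ell;\qquad & (3)\ \ a\geq1\mbox{ and $[a,b)$ is projective.}
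\end{array}$$
Projective modules are good. Indeed, the projective at $a\leq 0$ is of type (0) if $a=-\ell$. Otherwise it is of type (1), with $b=a+\ell+1$ for $a\leq-2$ and $b=\ell$ for $a\in\{-1,0\}$.

We claim that, if $M$ is good, then $M\ot_{\Gamma_{k-1}}\cX_k$ is exact in positive degrees, and $M\ot_{\Gamma_{k-1}}X_k$ is a good $\Gamma_k$-module when $k<m$.

Let $M=[a,b)$. Then $M\ot_{\Gamma_{k-1}}\cX_k$ is a complex of projective $\Gamma_k$-modules, with one generator for each generator of $\cX_k$ which starts in $[a,b)$; we keep the same names. If $\Pi_0\cap[a,b)$ is empty, then the complex is concentrated in degree $0$ and the claim holds. This covers type (0).

Otherwise, let $p$ be the least element of $\Pi_0\cap[a,b)$. If $b\leq\ell$, let $q$ be the least element of $\Pi_0$ with $q\geq b$, and put $h=\sum_{p\leq j<q}h_jx$. Then $dh=g_px$, and $dw=hx$ if $w$ is present. So the $c_n$ and $g_p$, together with $h$ and $w$ when they are present, generate a subcomplex. The quotient has generators $h_j$ and $g_{j^+}$ for $j,j^+\in\Pi_0\cap[a,b)$. Its differential is triangular with diagonal entries $-1$, so the quotient is exact.

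In each of the types (1)--(3) we have $k<b\leq\ell+k+2$ and $b\leq\bar p$. Hence $dg_p=cx$, where $c=\sum_{\max(p,k)\leq n<b}c_nx$ ends at $b$, and $c$ can replace $c_{b-1}$ as a generator. Apart from a projective summand in degree $0$, we are left with one of the following complexes:
$$\begin{array}{lr}
\mbox{type (1):}&0\to P_{2\ell}\to P_{\bar q}\to P_\ell\to P_b,\\
\mbox{type (2):}&0\to P_{\bar q}\to P_{a+\ell+1}\to P_b,\\
\mbox{type (3):}&0\to P_{\bar p}\to P_b.
\end{array}$$
On $L_k$ we have $\nu(\ell)=2\ell$, and $\nu(b)=\bar q$ in types (1) and (2). Moreover $\nu$ is constant on $[\ell+k+2,2\ell]$. This interval contains $\bar q$, and in type (2) it contains $a+\ell+1$. So the first two complexes are exact in positive degrees by \eqref{eq:line}. In $(k+1)$-coordinates their cokernels are $[b-\ell,0)$, which is zero or of type (0), and $[b-\ell,a+1)$, which is of type (1).

In type (3), if $a\leq k$ then $b=a+\ell+1=\bar p$ and the map is an isomorphism. If $a>k$ then $b=\ell+k+2\leq\bar p\leq2\ell$, so the map is injective. Its cokernel is $[k+2,\bar p-\ell)$ in $(k+1)$-coordinates, which is zero or of type (2). This proves the claim.

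\textbf{Step 4: conclusion.}
Let $\cX=\bigoplus_k\cX_k$. By Step 3 and induction on $i$, the complex $X^{\ot i}\ot_{\Gamma^0}\cX$ is exact in positive degrees for all $i\geq0$, where the tensor power is over $\Gamma^0$. Hence $\Gamma\ot_{\Gamma^0}\cX$ is a projective $\Gamma$-$\Gamma^0$-bimodule resolution of the ideal $\Gamma_+=\Gamma\ot_{\Gamma^0}X$ generated by the cross arrows.

Let $S$ be the span of the vertices, and apply $S\ot^{\mathbf L}_\Gamma-\ot^{\mathbf L}_{\Gamma^0}S$ to $0\to\Gamma_+\to\Gamma\to\Gamma^0\to0$. The first term gives $S\ot_{\Gamma^0}\cX\ot_{\Gamma^0}S$, which has zero differential. The other two have homology $\Tor^{\Gamma^0}(S,S)$ and $\Tor^\Gamma(S,S)$. The map from the first to the second vanishes on homology, since it preserves the number of cross arrows. Thus $\Tor_n^\Gamma(S,S)$ is the direct sum of $\Tor_n^{\Gamma^0}(S,S)$ and the span of the generators of $\cX$ in degree $n-1$. The result follows from Steps 1 and 2.
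\end{proof}

\begin{thm}\label{thm:counter}
Let $K$ be any field and let $1<A<D$. There is a $(D,A)$-stacked $K$-algebra $\L$ of global dimension $4$ such that, if $D\neq A+1$, then neither $\hat E(\L)$ nor any other regrading of $E(\L)$ is a Koszul algebra.
\end{thm}

\begin{proof}
Write $D=jA+r$ with $0\leq r<A$. If $r=0$, put $\ell=2j$ and $(\omega_0,\dots,\omega_{\ell-1})=(1,A-1,\dots,1,A-1)$. If $r>0$, put $\ell=2j+1$ and $(\omega_0,\dots,\omega_{\ell-1})=(r,A-r,\dots,r,A-r,r)$. In both cases $\ell\geq3$. Extend $\omega$ with period $\ell$. Any $\ell$ consecutive terms have sum $D$, and $\omega_p+\omega_{p+1}=A$ for $p\in\Pi$.

Give $\Gamma$ a height function for which all arrows from $(k,n)$ have weight $\omega_n$. By Proposition~\ref{prop:Gamma}, $\Ext^3$ has weight $D+A$ and $\Ext^4$ has weight $2D$. The short relations have weight $D$. A long relation starting at $p$ has weight $D+\omega_p$, and its first and last arrows have weight $\omega_p$.

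Call the vertex $(k,n)$ \emph{early} if $n<k\ell$ and \emph{late} if $n>(k+1)\ell$. No relation ends at an early vertex, and none starts at a late vertex. We divide the long relations into two classes.
\begin{enumerate}
\item[$\bullet$] Those on $L_k$ with $p>k\ell$, and those from $L_{k-1}$ to $L_k$ with $p<k$ in $k$-coordinates. Each has a last arrow starting at a late vertex; in the second case this is $c_{p+\ell}$.
\item[$\bullet$] Those on $L_k$ with $p<k\ell$, and those from $L_{k-1}$ to $L_k$ with $p\geq k$ in $k$-coordinates. Each has a first arrow ending at an early vertex; in the second case this is $c_p$.
\end{enumerate}
Apply (b) to each relation of the first class in turn. This does not make any further vertex of $\Gamma$ the start of a relation, so the hypothesis of (b) persists. The new ends of relations are the vertices $s(x_j)$. For a relation ending on $L_k$, these lie on $L_{k-1}$ or $L_k$ at a position greater than $k\ell$, so they are not early. We may therefore apply (b$'$) to each relation of the second class in turn. Finally, use (a) to make all arrows of weight $1$. By Lemma~\ref{lem:surgery}, the resulting algebra $\L$ is $(D,A)$-stacked of global dimension $4$, and $\dim W_4=m+2$.

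The short relations survive as part of a basis of $R$. They form the following diagram.
$$\xymatrix@C=1.5pc{
(0,-\ell)\ar[r]^-{y}&(0,0)\ar[r]^-{\beta_1}\ar[d]^{\rho_0}&(1,\ell)\ar[r]^-{\beta_2}\ar[d]^{\rho_1}&\cdots\ar[r]^-{\beta_m}&(m,m\ell)\ar[d]^{\rho_m}&\\
&(0,\ell)\ar[r]^-{\tau_1}&(1,2\ell)\ar[r]^-{\tau_2}&\cdots\ar[r]^-{\tau_m}&(m,(m+1)\ell)\ar[r]^-{y'}&(m,(m+2)\ell)
}$$
Consider the $m+2$ linearly independent elements
\begin{equation}\label{eq:W4}
y\rho_0,\qquad\rho_{k-1}\tau_k+\beta_k\rho_k\quad(1\leq k\leq m),\qquad\rho_my'
\end{equation}
of $RR$. The long relations of $\Gamma$ still lie in the ideal $I$ of $\L$. The paths $y\rho_0$ and $\rho_my'$ contain a long relation in their interior. In $k$-coordinates, $\rho_{k-1}\tau_k+\beta_k\rho_k$ is the sum of all paths of $\Gamma$ from $(k-1,0)$ to $(k,2\ell)$. Each such path passes through $(k-1,1)$, and then through $(k-1,\ell+2)$ or $(k,\ell+2)$. So this sum lies in $\fm I\fm$, by the two long relations starting at $(k-1,1)$. By Proposition~\ref{prop:low}(ii), the elements \eqref{eq:W4} lie in $W_4$, and hence form a basis of it.

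Now suppose that $D\neq A+1$. Let $F$ be the subalgebra of $\hat E(\L)$ spanned by $S$, $E^4$ and the classes dual to the short relations. A complement to $F$ is spanned by $E^1$, $E^3$ and the classes dual to the other relations. By Proposition~\ref{prop:prod}, this complement is annihilated on both sides by all elements of positive degree. So the reduced bar complex of $F$ over $S$ is a direct summand of that of $\hat E(\L)$.

Consider the part of the bar complex of $F$ between the vertices $(0,-\ell)$ and $(m,(m+2)\ell)$. It is concentrated in degree $m+3$ for the regrading. A route through the diagram uses exactly one $\rho_k$, and each term in \eqref{eq:W4} contains some $\rho_k$. So this part has just two non-zero terms. The term with $m+3$ tensor factors has dimension $m+1$, with one basis element for each route. The term with $m+2$ tensor factors has dimension $m+2$, with one basis element for each element of \eqref{eq:W4}. Hence $\Tor^{\hat E(\L)}_{m+2}(S,S)$ is non-zero in degree $m+3$, and $\hat E(\L)$ is not Koszul.

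Finally, a finite-dimensional graded algebra which is generated in degree $1$ over a semisimple degree $0$ part is isomorphic, as a graded algebra, to the associated graded algebra of its radical filtration. This applies to $\hat E(\L)$, and it would apply to any Koszul regrading of $E(\L)$. Such a regrading would thus be isomorphic to $\hat E(\L)$, so none exists.
\end{proof}

\begin{remark*}
For $D>2A$, these Ext algebras are quadratic by Theorem~\ref{thm:quad}, so the failure is not visible in the degrees of their relations. If $D=jA$, the oriented cycle with the single relation $(\alpha_1\cdots\alpha_A)^j$ gives a $(D,A)$-stacked algebra of infinite global dimension. For $j\geq 3$, its product with $\L$ is a counterexample of infinite global dimension.
\end{remark*}

Theorem~\ref{thm:div}, Example~\ref{ex:five}, Theorem~\ref{thm:counter} and the cycle in the remark together give the following.

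\begin{cor}
Let $1<A<D$. The largest global dimension of a $(D,A)$-stacked algebra is $4$ if $D<2A$, is $5$ if $D>2A$ and $A$ does not divide $D$, and is infinite if $A$ divides $D$.
\end{cor}

Two questions remain. In the algebra of Theorem~\ref{thm:counter}, we found a failure of Koszulity in degree $\ell$, which is approximately $2D/A$. What is the least degree in which it can fail for a given pair $(D,A)$? Secondly, we have shown that alignment is sufficient for $\hat E(\L)$ to be Koszul. Is there a condition on the relations of $\L$ which is both necessary and sufficient?

\begin{thebibliography}{99}

\bibitem{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem{Be} R.~Berger, \emph{Koszulity for nonquadratic algebras}, J. Algebra \textbf{239} (2001), 705--734.

\bibitem{BYZ} N.~Bian, Y.~Ye and P.~Zhang, \emph{Generalized $d$-Koszul modules}, arXiv:1109.1765.

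\bibitem{GHZ} E.~L.~Green, D.~Happel and D.~Zacharia, \emph{Projective resolutions over Artin algebras with zero relations}, Illinois J. Math. \textbf{29} (1985), 180--190.

\bibitem{GMMZ} E.~L.~Green, E.~N.~Marcos, R.~Mart\'inez-Villa and P.~Zhang, \emph{$D$-Koszul algebras}, J. Pure Appl. Algebra \textbf{193} (2004), 141--162.

\bibitem{GS} E.~L.~Green and N.~Snashall, \emph{The Hochschild cohomology ring modulo nilpotence of a stacked monomial algebra}, Colloq. Math. \textbf{105} (2006), 233--258.

\bibitem{GSZ} E.~L.~Green, \O.~Solberg and D.~Zacharia, \emph{Minimal projective resolutions}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2915--2939.

\bibitem{JS} R.~Jawad and N.~Snashall, \emph{Hochschild cohomology, finiteness conditions and a generalisation of $d$-Koszul algebras}, arXiv:2001.09883.

\bibitem{JST} R.~Jawad, N.~Snashall and R.~Taillefer, \emph{A combinatorial characterisation of $d$-Koszul and $(D,A)$-stacked monomial algebras that satisfy (Fg)}, Publ. Mat. \textbf{68} (2024), 559--591.

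\bibitem{L} J.~Leader, PhD thesis, University of Leicester.

\bibitem{LS} J.~Leader and N.~Snashall, \emph{The Ext algebra and a new generalisation of $D$-Koszul algebras}, arXiv:1506.01854. (Numbering refers to the arXiv version.)

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
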